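# Classification of charged black holes in three-dimensional Einstein-Born-Infeld-dilaton theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The charged, stationary and circularly symmetric black holes of the three-dimensional Einstein-Born-Infeld-dilaton system are classified for all values of the dilaton couplings $\alpha,\beta,\gamma$, without any ansatz or fall-off condition. They exist if and only if $\Lambda<0$ and the couplings lie outside the region $4\gamma\le\alpha(\alpha-\beta)\le2(\alpha-\beta)^2$. For $\alpha=\beta$ each of them is locally the Yamazaki-Ida solution. For $\alpha\ne\beta$ we obtain new families, bounded by a sharp threshold on the horizon data. These have no degenerate or inner horizon, and they end at a spacelike singularity. For $\alpha^2<8\gamma$ we determine their asymptotic form and show that the threshold solution is of Lifshitz type.

## I. Introduction

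Since the discovery of the BTZ solution [1], three-dimensional gravity has been a setting in which questions about black holes can be answered completely. Here we ask which black holes exist when gravity is coupled to a dilaton and to the Born-Infeld field of open string theory [2].

Yamazaki and Ida [3] studied this system with three couplings: $\alpha$ in the dilaton potential, $\beta$ in the Born-Infeld term and $\gamma$ in the kinetic term. They assumed a static metric with one metric function equal to a power of the radius. The assumption is consistent only for $\alpha=\beta$. It leads to an exact family containing those of Chan and Mann [4] and of Cataldo and García [5]. Rotating and higher-dimensional analogues were later found for equal exponents, again by an ansatz [6]. Other exact families use specially chosen Liouville potentials [7].

More is known for the Maxwell field. The three-dimensional solutions with a logarithmic dilaton are given in [8]. Poletti and Wiltshire [9] listed the possible asymptotic forms as critical points of a dynamical system. The counterpart of our combination $4\gamma-\alpha(\alpha-\beta)$ appears in their local analysis. Charmousis, Goutéraux and Soda [10] reduced the planar problem to one differential equation and integrated it for special couplings. Lifshitz black branes, and solutions joining them to anti-de Sitter space, were studied in [11,12].

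To our knowledge, the global problem for the Born-Infeld field with independent couplings has remained open. We solve it by replacing explicit integration with a comparison argument. This removes the ansatz, the staticity assumption and the restriction $\alpha=\beta$ of [3].

In Sec. II we reduce the field equations and settle the case $\alpha=\beta$. In Sec. III we complete the classification (Theorem 1) and then examine the asymptotics, uniqueness and interior of the new solutions. Sec. IV is a summary.

## II. Basic Equations and Solutions

The action is that of [3],

$$
S=\int d^3x\sqrt{-g}\left(R-2\Lambda e^{\alpha\phi}-\gamma(\partial\phi)^2+e^{\beta\phi}\mathcal L[x]\right),\qquad
\mathcal L[x]=4b^2\left(1-\sqrt{1+\frac{x}{2b^2}}\right),
\tag{1}
$$

where $x=e^{-2\beta\phi}F^2$, $\gamma>0$ and $b>0$. Put $\Psi=-e^{-\beta\phi}\mathcal L_x*F$. The field equations are $dF=0$, $d\Psi=0$ and

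$$
2\gamma\Box\phi=2\alpha\Lambda e^{\alpha\phi}-\beta e^{\beta\phi}(\mathcal L-2x\mathcal L_x),
\tag{2}
$$

$$
R_{ij}=\gamma\phi_{,i}\phi_{,j}+(2\Lambda e^{\alpha\phi}-e^{\beta\phi}\mathcal L)g_{ij}-2e^{-\beta\phi}\mathcal L_x(F_{ik}F_j{}^k-F^2g_{ij}).
\tag{3}
$$

Since $\mathcal L_x<0$, Eq. (3) has the form

$$
R_{ij}=\gamma\phi_{,i}\phi_{,j}+\frac{2e^{\beta\phi}}{|\mathcal L_x|}\Psi_i\Psi_j+(\text{scalar})\,g_{ij}.
\tag{4}
$$

By a *black hole* we mean a solution on $[0,\infty)\times\mathbb R\times S^1$ which is smooth up to the boundary, is invariant under the translations of $\mathbb R\times S^1$, and has the following properties.

- The boundary orbit is a Killing horizon, possibly degenerate, of a generator $\xi$. All other orbits are timelike surfaces.
- The generator $m$ of $S^1$, of period $2\pi$, is spacelike, and $g(m,m)$ is unbounded.

The forms $F$ and $\Psi$ are closed and invariant, so $\Psi(\xi)$, $\Psi(m)$ and $F(\xi,m)$ are constants. The charge is $Q=\Psi(m)$. We assume $Q\neq0$ throughout.

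### A. Reduction to the static form

We adapt the standard twist argument, identifying vectors with one-forms.

On a Killing horizon $R_{ij}\xi^i\xi^j=0$, so Eq. (4) gives $\Psi(\xi)=0$. Hence $\xi$, $m$ and $\Psi$ are all tangent to the horizon, and $F(\xi,m)\propto *(\xi\wedge m\wedge\Psi)$ vanishes there. Both constants therefore vanish everywhere. Thus $\Psi$ is everywhere tangent to the orbits and orthogonal to $\xi$.

Equation (4) now gives $R_{ij}\xi^j\propto\xi_i$. By the Killing identity $d*(\xi\wedge d\xi)=\pm2*(\xi\wedge \mathrm{Ric}(\xi))$, the function $*(\xi\wedge d\xi)$ is constant. It is zero on the horizon, to which $\xi$ is normal. Contracting $\xi\wedge d\xi=0$ with $\xi$ and $m$, we find

$$
g(\xi,\xi)\,d\,g(\xi,m)=g(\xi,m)\,d\,g(\xi,\xi).
$$

These two inner products cannot both vanish on a timelike orbit. So either $g(\xi,m)=j\,g(\xi,\xi)$ with a constant $j$, or $\xi$ is null everywhere.

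In the second case $\Psi$ is parallel to $\xi$ outside the horizon, so $|\Psi|^2\equiv0$. This is impossible, because $|\Psi|^2=Q^2/g(m,m)>0$ on the horizon.

The Killing field $m-j\xi$ is therefore orthogonal to $\xi$. It is spacelike near the horizon, and the product of the squared norms of the two fields is negative outside. So $m-j\xi$ is spacelike and $\xi$ is timelike in the whole exterior.

Let $k$ be the null field which is orthogonal to $m-j\xi$, transverse to the horizon and normalized by $g(k,\xi)=1$. We choose the sign of $\xi$ so that $k$ points outward. The three fields commute. With $\xi=\partial_v$, $m-j\xi=\partial_\theta$, $k=\partial_\lambda$ and a suitable orientation, we obtain $\Psi=Q\,d\theta$ and

$$
g=-f\,dv^2+2\,dv\,d\lambda+r^2d\theta^2,\qquad
F=\frac{Qe^{\beta\phi}}{r\sqrt h}\,dv\wedge d\lambda,\qquad
h=1+\frac{Q^2}{b^2r^2}.
\tag{5}
$$

Here $f$, $r$ and $\phi$ depend only on $\lambda$. The horizon is at $\lambda=0$, and $f>0$ outside it.

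Rotation enters only through the identification $(v,\theta)\sim(v+2\pi j,\theta+2\pi)$. The familiar boost construction [13] thus produces all rotating black holes. A value of $j$ is admissible when $g(m,m)=r^2-j^2f$ is positive and unbounded. In particular $r$ must be unbounded, and $j=0$ is then always admissible.

### B. Radial equations

Define

$$
A=-2\Lambda e^{\alpha\phi},\qquad B=4b^2e^{\beta\phi}(\sqrt h-1)>0.
$$

For the fields (5) one has $e^{\beta\phi}(\mathcal L-2x\mathcal L_x)=-B$. With a prime for $d/d\lambda$, Eqs. (2) and (3) become

$$
r''=-\gamma r\phi'^2,\qquad (fr')'=r(A-B),\qquad 2\gamma(rf\phi')'=r(\beta B-\alpha A).
\tag{6}
$$

The remaining Einstein equation follows from the Bianchi identity wherever $r'\ne0$. Since $r$ is concave and unbounded, $r'>0$ everywhere and $\lambda$ ranges over $[0,\infty)$. We scale $\xi$ so that $r'(0)=1$.

On the horizon, Eq. (6) reads $f'=r(A-B)$ and $2\gamma f'\phi'=\beta B-\alpha A$. As $f'(0)\ge0$, we need $\Lambda<0$, in agreement with Ida's theorem [14]. Moreover the ratio $\rho=B/A$ must satisfy

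$$
\rho_h:=\frac{2b^2}{|\Lambda|}\,e^{(\beta-\alpha)\phi_h}\left(\sqrt{1+\frac{Q^2}{b^2r_h^2}}-1\right)\le1,
\tag{7}
$$

where the subscript $h$ denotes horizon values. Equality means $f'(0)=0$, which forces $\alpha=\beta$. Hence *degenerate horizons occur only for equal couplings*.

Now put $s=\ln(r/r_h)$, $e^{-\delta}=r'$ and $u=fr'$, so that

$$
g=-e^{\delta}u\,dv^2+2e^\delta dv\,dr+r^2d\theta^2 .
\tag{8}
$$

We also introduce

$$
X=r^2e^\delta A,\qquad Y=r^2e^\delta B,\qquad I=\int_0^sX\,ds,\qquad J=\int_0^sY\,ds,
$$

$$
a=\frac{\alpha}{2\sqrt\gamma},\qquad c=\frac{\beta-\alpha}{2\sqrt\gamma},\qquad P=\sqrt\gamma\,\phi_s+a .
$$

Because $u(0)=0$, Eq. (6) is equivalent to

$$
\delta_s=(P-a)^2,\qquad u=I-J,\qquad uP=cJ .
\tag{9}
$$

### C. Equal couplings

If $\alpha=\beta$, the last equation in (9) gives $P=0$. With $n=a^2=\alpha^2/4\gamma$, it follows that

$$
\phi=\phi_h-\frac{\alpha}{2\gamma}\ln\frac r{r_h},\qquad \delta=n\ln\frac r{r_h},
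$$

$$
f=e^{\alpha\phi_h}r^n\int_{r_h}^r\left[4b^2-2\Lambda-4b^2\sqrt{h(\bar r)}\right]\bar r^{\,1-n}d\bar r .
\tag{10}
$$

This is the solution of [3], whose ansatz is thus a consequence of horizon regularity. Here $\rho$ decreases strictly with $r$, and $u_s=X(1-\rho)$. So Eq. (10) is a black hole exactly when $\rho_h\le1$.

## III. Solutions with Unequal Couplings

Let $\alpha\neq\beta$, $\Lambda<0$ and $0<\rho_h<1$. By the symmetry $(\phi,\alpha,\beta)\to(-\phi,-\alpha,-\beta)$ we may take $c>0$. Put $\eta=J/I$, which is the mean of $\rho$ over $[0,s]$ with weight $X$. Equation (9) and the definitions of $X$ and $Y$ give the closed system

$$
(\ln X)_s=2-a^2+P^2,\qquad
(\ln Y)_s=2-\kappa+(P+c)^2-(a+c)^2,\qquad
P=\frac{c\,\eta}{1-\eta},
\tag{11}
$$

where $\kappa=1+h^{-1/2}$. Conversely, a solution of (11) determines $\phi$, $\delta$ and $u$ satisfying (9).

The Born-Infeld nonlinearity appears only through the known function $\kappa(s)$. Since $\kappa_s=h^{-1/2}-h^{-3/2}$, it obeys

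$$
1<\kappa<2,\qquad \kappa_s>0,\qquad \kappa-\kappa_s>1,\qquad \int_0^\infty(2-\kappa)\,ds<\infty .
\tag{12}
$$

Three consequences of (9) and (11) will be used repeatedly:

$$
u=\frac{cI}{P+c},\qquad uP_s=(P+c)Y-PX,\qquad G:=(\ln\rho)_s=2c(P-a)-\kappa .
\tag{13}
$$

### A. Existence of black holes

**(a) Local solution.** Write

$$
\eta(s)=\int_0^1Y(ts)\,dt\Big/\int_0^1X(ts)\,dt .
$$

Since $\eta(0)=\rho_h<1$, this makes $P$ a Lipschitz functional of $(\ln X,\ln Y)$ in the supremum norm, near their horizon values. The integrated form of (11) is then a contraction for $|s|\le\epsilon$, both on continuous functions and on bounded holomorphic functions on a small disc. So there is exactly one solution. It is analytic across the horizon and depends analytically on the data.

Let $[0,s_{\max})$ be the maximal interval on which this solution exists with $\eta<1$. On it $P>0$. If $P$ is bounded on a finite interval, then $\ln X$ and $\ln Y$ are bounded, and $u$ stays away from zero at the right end by (13). The solution then continues. Hence $s_{\max}<\infty$ only if $P$ is unbounded.

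By Sec. II, the data belong to a black hole if and only if $s_{\max}=\infty$. We then call the solution *global*. Since (11) is invariant under a common rescaling of $X$ and $Y$, the function $P$ depends only on $a$, $c$, $\rho_h$ and $br_h/|Q|$.

**(b) $P$ turns at most once.** Let $Z=I\rho-J=I(\rho-\eta)$. Then

$$
Z(0)=0,\qquad Z_s=I\rho\,G,\qquad \eta_s=\frac{XZ}{I^2},\qquad G_s=2cP_s-\kappa_s .
$$

In particular $P_s$ has the sign of $Z$ for $s>0$.

Suppose that $Z(s_1)=0$ and $G(s_1)\le0$ for some $s_1\ge0$. If $G(s_1)=0$, then $P_s(s_1)=0$; for $s_1=0$ this follows from $Z=O(s^3)$. In that case $G_s(s_1)<0$. So in any case $G$, and with it $Z$, is negative just after $s_1$. While both are negative both decrease, so they remain negative.

If $G(0)\le0$, this applies with $s_1=0$. If $G(0)>0$, then $Z$ is initially positive, and the argument applies at its next zero if there is one. Every solution is therefore of one of two types.

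- *Rising*: $P_s>0$ and $\rho>\eta>\rho_h$ for all $0<s<s_{\max}$.
- *Falling*: $P$ increases up to some $s_1\ge0$, after which $P_s$, $G$ and $G_s$ are negative.

For a falling solution, $G(s_1)\le0$ gives $P<a+1/c$ everywhere, so the solution is global. Falling solutions are characterized by $Z<0$ somewhere, so they correspond to an open set of $\rho_h$.

**(c) The critical value of $P$.** Define

$$
P_*=\max\left\{a+\frac1c,\ -a-2c\right\}.
\tag{14}
$$

We claim that a solution is global if and only if $P<P_*$ everywhere. Sufficiency follows from (a).

Suppose that a global solution reaches $P_*$. It must be rising, so eventually $P\ge P_*+\epsilon$ for some $\epsilon>0$. Then $G\ge2c\epsilon$, and $\rho\to\infty$. Also $P+c>|a+c|$, so $Y$ increases by (11). Consequently $u_s=-Y(1-1/\rho)$ is eventually below a negative constant. This contradicts $u>0$.

**(d) Comparison.** Take a rising solution, and a second solution with the same $r_h$ and $Q$ and with $\tilde\rho_h=q\rho_h$, $q>1$. We claim that

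$$
\tilde\eta\ge q\,\eta
\tag{15}
$$

wherever both exist.

Initially $\tilde P>P$. Suppose that $\tilde P\ge P$ on $[0,s]$. By (11) and (13), $\tilde\rho\ge q\rho$ there, and $w=\tilde X/X$ is nondecreasing. Since $\eta$ increases, integration by parts gives

$$
\int_0^s\tilde X(\sigma)\,[\rho(\sigma)-\eta(s)]\,d\sigma
=\int_0^s w_\sigma(\sigma)\, I(\sigma)\,[\eta(s)-\eta(\sigma)]\,d\sigma\ \ge0 .
$$

Thus $\tilde J(s)\ge q\int_0^s\tilde X\rho\,d\sigma\ge q\,\eta(s)\tilde I(s)$. This is (15) at $s$, and it implies $\tilde P(s)>P(s)$. So $\tilde P-P$ has no first zero, and the claim follows.

**(e) Small $\rho_h$.** Let $P_*>0$, fix $0<\epsilon<P_*$, and put $C_0=\exp\int_0^\infty(2-\kappa)ds$. Consider any interval $[0,s]$ on which $P\le\epsilon$.

If $\epsilon<a+1/c$, put $\mu=2c(a+1/c-\epsilon)>0$. Equation (13) gives

$$
\rho\le C_0\,\rho_h\,e^{-\mu s},
\tag{16}
$$

and so $\eta\le C_0\rho_h$.

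Otherwise $\epsilon<-a-2c$, and we put $\mu=(a+c)^2-(\epsilon+c)^2>0$. Equation (11) gives $Y\le C_0Y(0)e^{-\mu s}$ and $X\ge X(0)e^{-a^2s}$. Hence

$$
\eta\le C_0\,\rho_h\,\frac{\int_0^se^{-\mu\sigma}d\sigma}{\int_0^se^{-a^2\sigma}d\sigma},
$$

and the quotient is bounded on $(0,\infty)$.

In both cases $\eta\le C\rho_h$, with $C$ independent of $s$ and $\rho_h$. For small $\rho_h$ this improves $P\le\epsilon$ to $P\le\epsilon/2$. So $P$ never reaches $\epsilon$, and the solution is global.

**(f) The threshold.** Let $N\subset(0,1)$ be the set of $\rho_h$ whose solution is not global. By (a) and (c), these are the solutions with $P>P_*$ somewhere, so $N$ is open. They are all rising. By (d), a solution with larger $\rho_h$ either ends earlier or also exceeds $P_*$, so it lies in $N$ too.

Finally, $P(0)=c\rho_h/(1-\rho_h)$. So $N$ contains all $\rho_h$ close to $1$, and it is the whole interval if $P_*\le0$. If $P_*>0$, step (e) shows that $N=(\rho_*,1)$ with $0<\rho_*<1$.

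The condition $P_*\le0$ is $1\le-ac\le2c^2$, that is,

$$
4\gamma\le\alpha(\alpha-\beta)\le2(\alpha-\beta)^2 .
\tag{17}
$$

Together with Sec. II, this proves our main result.

**Theorem 1.** *A black hole with $Q\ne0$ requires $\Lambda<0$. It has the locally static form (5), and is determined by $(r_h,\phi_h,Q)$ and the identification constant $j$. For $\Lambda<0$ there are three cases.*

*(i) If $\alpha=\beta$, the data $(r_h,\phi_h,Q)$ belong to a black hole if and only if $\rho_h\le1$. The solution is (10).*

*(ii) If (17) holds, there is no charged black hole.*

*(iii) For all other couplings there is a number $\rho_*\in(0,1)$, depending only on $\alpha,\beta,\gamma$ and $br_h/|Q|$, such that the data belong to a black hole if and only if $\rho_h\le\rho_*$.*

For example, with the string values $\alpha=\gamma=4$, charged black holes exist precisely for $\beta>0$. The solution of [3] covers the single value $\beta=4$.

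### B. Asymptotic structure

In this and the next subsection we consider case (iii) with $n=a^2<2$, that is, $\alpha^2<8\gamma$. Then $-2a<2\sqrt2\le2c+1/c$, so $P_*=a+1/c$. The condition for existence reduces to $\alpha(\alpha-\beta)<4\gamma$.

A global rising solution has $P\to P_*$. Indeed, a smaller limit would make $G$ tend to a negative constant, and $\rho\to0$ would contradict $\rho>\rho_h$. By (15), at most one solution can have this property. The solution with $\rho_h=\rho_*$ is not falling, since falling solutions are global and form an open set. It is therefore the only global rising solution, and all solutions with $\rho_h<\rho_*$ are falling.

For any global solution, $2-n\le(\ln X)_s\le2+P_*^2$. For $s\ge1$ this gives $I\ge e^{-2-P_*^2}X$. Using $P=(P+c)\eta$, we obtain

$$
P(s)\le C\int_0^se^{-(2-n)(s-\sigma)}\rho(\sigma)\,d\sigma\qquad(s\ge1),
\tag{18}
$$

where $C$ depends only on the couplings.

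**(i) $\rho_h<\rho_*$.** Eventually $G$ is negative and decreasing, so $\rho$ decays exponentially in $s$. By (18), so does $P$. Hence $\phi+\alpha s/2\gamma$, $\delta-ns$ and $\ln X-(2-n)s$ converge, and $u/X\to1/(2-n)$. For some constant $\phi_\infty$ we thus have

$$
\phi+\frac{\alpha}{2\gamma}\ln r\to\phi_\infty,\qquad
\frac f{r^2}\to\text{const}>0,\qquad
g^{rr}\sim\frac{2|\Lambda|e^{\alpha\phi_\infty}}{2-n}\,r^{2-2n}.
\tag{19}
$$

This is the leading behavior of (10). For $\alpha=0$ it is that of anti-de Sitter space.

**(ii) $\rho_h=\rho_*$.** Now $P-a\to1/c$, so $\delta/s\to1/c^2$. By (11) and (13), $(\ln u)/s\to2+2a/c+1/c^2$. Therefore

$$
\frac{\phi}{\ln r}\to\frac2{\beta-\alpha},\qquad
\frac{\ln f}{\ln r}\to2z,\qquad
z=1+\frac{4\gamma-\alpha(\alpha-\beta)}{(\alpha-\beta)^2}>1 .
\tag{20}
$$

This is Lifshitz scaling, with hyperscaling violation if $\alpha\neq0$, of the kind known in the Maxwell theory [9,11].

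To locate the threshold, note that $P(0)=a+p/2c$ corresponds to $\rho_h=\bar\rho(p)$, where

$$
\bar\rho(p)=\frac{2\gamma p+\alpha(\beta-\alpha)}{2\gamma p+\beta(\beta-\alpha)} .
$$

The threshold solution is global and rising, so it has $P(0)<P_*$ and $G(0)>0$. This gives

$$
\bar\rho(\kappa_h)<\rho_*<\bar\rho(2),\qquad \kappa_h=1+\left(1+\frac{Q^2}{b^2r_h^2}\right)^{-1/2},
\tag{21}
$$

where the lower bound applies when its numerator is positive. The two bounds merge in the Maxwell regime $br_h/|Q|\to\infty$. The Born-Infeld nonlinearity thus always lowers $\rho_*$ from its limiting value.

Recalling that $g(m,m)=r^2-j^2f$, we have shown the following.

**Theorem 2.** *In case (iii) with $\alpha^2<8\gamma$, the threshold obeys (21). Black holes below it behave as in (19), and admit every sufficiently small rotation parameter $j$. The black hole at the threshold behaves as in (20), and admits only $j=0$.*

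### C. Prescribed asymptotics and uniqueness

We next fix $\phi_\infty$ instead of $\phi_h$. For given $r_h$ and $Q$,

$$
\phi_\infty=\phi_h+\frac\alpha{2\gamma}\ln r_h+\frac1{\sqrt\gamma}\int_0^\infty P\,ds .
\tag{22}
$$

This is continuous in $\rho_h\in(0,\rho_*)$. Indeed, the inequalities $Z<0$ and $G<-\epsilon$ at one point persist for nearby data, and by (b) they hold at all later points. Equation (18) then bounds $P$ by a common decaying exponential.

As $\rho_h\to0$, we have $\phi_h\to-\infty$ by (7), while the integral stays bounded by (16) and (18). As $\rho_h\to\rho_*$, $\phi_h$ stays bounded, while the integral diverges by Fatou's lemma. So $\phi_\infty$ takes every real value.

We now show that it does so only once if $\alpha\beta\le0$. In this case $a\le0\le a+c$, and $P_*>0$ implies $a^2\le-ac<1$.

Let a dot denote $\partial/\partial\phi_h$ at fixed $s$, $r_h$ and $Q$. Put $\zeta=\sqrt\gamma\,\dot\phi$ and $\nu=\dot X/X$. Then $\dot P=\zeta_s$, $\nu_s=2P\zeta_s$ and $\dot Y/Y=\nu+2c\zeta$. Furthermore

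$$
\dot u=u(\nu-2P\zeta),
$$

because both sides vanish at $s=0$ and have the derivative $X\nu-Y(\nu+2c\zeta)$. Varying $(uP)_s=cY$ and using (13), we find

$$
(u\zeta_s)_s=2\left[(P+c)^2Y-P^2X\right]\zeta=2(P+c)^2X\,(\rho-\eta^2)\,\zeta .
\tag{23}
$$

It suffices to prove $\rho>\eta^2$. For then $\zeta(0)>0$, $u(0)=0$ and (23) give $\zeta>0$ and $\dot P=\zeta_s>0$ for all $s>0$. The right side of (22) is thus strictly increasing in $\phi_h$.

From (11) and (13) one verifies the identity

$$
\left[u_s+u\left((P-a)^2-2\right)\right]_s=\kappa Y ,
$$

which is a version of the scaling charge of Bañados and Theisen [15]. Define $\ell$ by

$$
\frac{u_s}{u}=\frac{\kappa P}{c}+2-(P-a)^2-\ell .
\tag{24}
$$

The identity becomes $(u\ell)_s=\kappa_sJ$, and $\ell\to-\infty$ as $s\to0^+$. At a point where $\ell=1$, Eq. (12) would give

$$
\ell_s=(P-a)^2-1-(\kappa-\kappa_s)\frac Pc<(P-a)^2-1-\frac Pc .
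$$

The last expression is convex in $P$. It equals $a^2-1<0$ at $P=0$ and $-(a+c)/c\le0$ at $P=P_*$. So $\ell_s<0$ at any such point, and therefore $\ell<1$ everywhere.

On the horizon $\rho=\eta<1$, so $\rho>\eta^2$ there. Suppose that $\rho=\eta^2$ at some first point. At that point $u_s/u=(1+\eta)X/I$, and (13) and (24) give

$$
\left(\ln\frac\rho{\eta^2}\right)_s=G+\frac{2X}{I}(1-\eta)
=\frac{2c}{2P+c}\left[2-\frac\kappa2-\ell+(P-a)(P+a+c)\right]>0 .
$$

This is impossible at a first contact from above. We conclude as follows.

**Theorem 3.** *In case (iii) with $\alpha^2<8\gamma$, a static black hole with the asymptotics (19) exists for every $r_h>0$, $Q\ne0$ and $\phi_\infty\in\mathbb R$. If $\alpha\beta\le0$, it is unique.*

Uniqueness holds in particular for a true cosmological constant, $\alpha=0$, with any $\beta\ne0$. Note also that $r_h/|Q|$ may be arbitrarily small, whereas for $\alpha=\beta$ it is bounded below by (7).

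### D. Curvature singularity and causal structure

We return to arbitrary $\alpha\ne\beta$, and continue the solution to $\tau=-s>0$. Just inside the horizon $u$, $I$ and $J$ are negative. As long as $u<0$, we have $|J|<|I|$ and $P>0$. Equations (11) and (13) give

$$
P_\tau\le\frac{(P+c)^2Y}{c\,|I|},\qquad
Y_\tau\le\left[(a+c)^2-(P+c)^2\right]Y .
\tag{25}
$$

Fix a small $\tau_0>0$. The ratio $y=Y/|J|$ obeys $y_\tau\le y\,[(a+c)^2-y]$, so it is bounded by a constant $y_0$ for $\tau\ge\tau_0$.

Consider an interval $[\tau_1,\tau_2]$, with $\tau_1\ge\tau_0$, on which $(P+c)^2\ge2(a+c)^2$. There (25) gives $(P+c)^2Y\le-2Y_\tau$. Since $|I|$ increases with $\tau$,

$$
P(\tau_2)-P(\tau_1)\le\frac{2Y(\tau_1)}{c\,|I(\tau_1)|}\le\frac{2y_0}{c}.
$$

Hence $P$ is bounded in the whole interior. By (13), $|u|$ is then bounded away from zero for $\tau\ge\tau_0$. The solution thus extends to all $0<r<r_h$ with $u<0$, and $r$ is a time function there.

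The radial part of the metric is $f(-dt^2+dr^2/u^2)$, with $dt=dv-dr/u$. Since $f<0$ and $\int_0dr/|u|$ converges, the boundary $r=0$ is spacelike. It lies at finite affine distance, because $d\lambda=e^\delta dr$ and $\delta\le0$ inside.

The Ricci tensor is diagonal in $(t,r,\theta)$, with

$$
R^\theta{}_\theta=B-A,\qquad R^r{}_r-R^t{}_t=\frac{\gamma\,u\,e^{-\delta}\phi_s^2}{r^2}.
$$

Suppose that $R_{ij}R^{ij}$, the sum of the squared eigenvalues, were bounded as $r\to0$. The second relation would give $|\phi_s|\le Cr$, so $\phi$ would have a finite limit. Then $A$ would be bounded while $B\to\infty$, contradicting the first relation. We have proved the following.

**Theorem 4.** *For $\alpha\ne\beta$, a charged black hole has no inner horizon. Its interior ends at the spacelike boundary $r=0$, at finite affine distance, where $R_{ij}R^{ij}$ is unbounded.*

The nonextremal string black holes of [3] have a Cauchy horizon and a timelike singularity. Theorem 4 shows that both features are lost under an arbitrarily small change of $\beta-\alpha$. Inner horizons have been excluded by radial identities in other scalar models [16], including Born-Infeld theory with a charged scalar [17].

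## IV. Conclusion

We have classified the charged, stationary and circularly symmetric black holes of the action (1) for all couplings. All of them have $\Lambda<0$ and are locally static. Table I collects the results.

| Couplings | Black holes | Degenerate horizon | Inner horizon |
|---|---|---|---|
| $\alpha=\beta$ | $\rho_h\le1$; the solution of [3] | at $\rho_h=1$ | possible |
| $\alpha\ne\beta$, outside (17) | $\rho_h\le\rho_*<1$; new families | never | never |
| inside (17) | none | – | – |

*Table I. Charged black holes for $\Lambda<0$, with $\rho_h$ defined in Eq. (7).*

The solutions with $\alpha\ne\beta$ are not given in closed form. They are defined by a convergent horizon expansion, whose global continuation we have established. Theorems 1 and 4 need no further restriction on the couplings. The asymptotic forms were derived for $\alpha^2<8\gamma$, and uniqueness at fixed $\phi_\infty$ for $\alpha\beta\le0$. We leave open whether this uniqueness extends to $\alpha\beta>0$, and whether circular symmetry can be derived rather than assumed.
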